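# Base Station Cooperation with Arbitrary Feedback Encoders: The Optimal Limiting SINR

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine the signal to interference plus noise ratios (SINRs) that multi-cell processing can deliver in the large system limit when both the feedback encoders and the linear precoder are free. Earlier large system analyses fix the feedback mechanism and tune a few parameters. We prove a converse for all rate-limited encoders, digital or analog, and all linear precoders. It is matched by Gaussian codebooks and a form of regularized channel inversion, for any number of cells and any channel gains. The answer is a deterministic matrix program.

For the symmetric two-cell network of Muharar, Zakhour and Evans, we solve this program in closed form in a range that contains every cross gain, SNR and feedback rate when there are at least as many users as antennas. The optimum strictly exceeds their optimized SINR whenever the cross gain is below the direct gain. At lighter loads, switching antennas off multiplies the growth exponent of the interference-limited SINR by the inverse of the load.

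## I. Introduction

### A. Background

Cooperating base stations (BSs) can suppress interference only as well as they know the channels. When this knowledge arrives over a limited uplink, a designer must choose what each user reports and how the BSs turn the reports into a precoder.

Muharar, Zakhour and Evans [1] studied this problem for two cells, each with $N$ antennas and $K=\beta N$ users, as $N\to\infty$. For multi-cell processing (MCP), they found the limiting SINR of regularized channel inversion (RCI) under linear analog feedback and under random vector quantization (RVQ) [1, Theorems 1 and 3]. They then optimized the regularization and the division of the feedback between the direct and cross links. Their results give the performance of two particular designs. We ask for the performance of the best design.

### B. Contributions

Theorem 1 characterizes the achievable SINRs over all encoders and all linear precoders. Its main part is the converse. An arbitrary encoder need not leave a Gaussian channel estimate, an independent error, or quadratic forms that concentrate, so the usual deterministic equivalents do not apply.

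Theorem 2 evaluates the optimum in the network of [1], without assuming that the users or the cells are treated alike. It gives explicit bounds for all parameters and a closed form under an explicit condition, which always holds for $\beta\ge1$.

Theorem 3 gives a scalar formula for all parameters when, as in [1], the two links are encoded separately and the cells use the same rules. It is natural to conjecture that this formula is also the unrestricted optimum. Proposition 1 disproves that conjecture.

### C. Related Works

The closest extension of [1] is by Zhang et al. [3]. Building on Wagner et al. [2], they derive the limiting SINR of RCI for many cells and correlated channels, and they optimize the bit allocation. The precoder and the error model remain fixed. Optimal linear precoding with perfect channel knowledge is analyzed in [4]. Precoders for a prescribed Gaussian error model are designed in [5], [6], and bit partitioning for interference nulling is studied in [7].

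Optimality of RVQ among all codebooks is known for single-user beamforming [8]. Sohrabi, Attiah and Yu [9] view multiuser feedback as distributed source coding and learn the encoders numerically. Recent rate-distortion limits [10], [11] concern the error in reconstructing the channel. Reducing the dimension of the reported vector [12] and switching users off [13] are known ways to save feedback. We know of no earlier matching converse for the SINR over all encoders and linear precoders.

Our proofs borrow uplink-downlink duality and its Lagrangian form [14], [15], the leave-one-out resolvent method [16], channel simulation by rejection sampling [17], and reverse water-filling.

### D. Paper Organization and Notation

Section II gives the model and Section III the general theorem. Section IV treats two cells, and Section V compares the result with [1]. The longer proofs are in the appendices.

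Vectors are columns and rates are in nats. The operator, Frobenius and trace norms are $\|\cdot\|$, $\|\cdot\|_F$ and $\|\cdot\|_1$. The symbol $\preceq$ denotes the semidefinite order, and $x^+=\max(x,0)$.

## II. System Model

### A. MCP

There are $L$ BSs with $N$ antennas each, and $M=LN$. The $n$ single-antenna users form $J$ classes. Class $j$ has $K_j$ users, with $K_j/N\to\beta_j>0$. User $k$ of class $j$ has channel
$$h_k=R_j^{1/2}z_k,\qquad R_j=\operatorname{diag}(a_{j1},\dots,a_{jL})\otimes I_N,$$
where $a_{ji}>0$ and the $z_k\sim\mathcal{CN}(0,I_M)$ are independent. A class quantity with a user index, such as $R_k$, refers to that user's class.

The precoder $V=[v_1,\dots,v_n]$ is any measurable function of the feedback with $\|V\|_F^2\le P_t$. The noise has unit variance, so
$$\mathrm{SINR}_k=\frac{|h_k^Hv_k|^2}{1+\sum_{i\ne k}|h_k^Hv_i|^2}.\tag{1}$$

### B. Digital and Analog Feedback

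The BSs receive a report $W_k$ from user $k$, and the pairs $(z_k,W_k)$ are independent across users. A random codebook known at both ends counts as part of $W_k$. Let $\imath_k$ be the information density of $(z_k,W_k)$. Given rates $b_j>0$, we require only that
$$\max_k\ \mathbb E(\imath_k-b_kN)^+=o(N).\tag{2}$$

This covers both kinds of feedback in [1]. To see this, note that $\mathbb Ee^X\le1$ implies $\mathbb EX^+\le1$.

*Digital feedback.* Suppose the report takes at most $e^{bN}$ values. Given the codebook, $\imath_k\le-\ln P(W_k)$ and $\mathbb E[1/P(W_k)]\le e^{bN}$. Hence (2) holds.

*Analog feedback.* Suppose $W_k=x_k+n_k$, where $n_k\sim\mathcal{CN}(0,I_{2\kappa N})$. Here $x_k$ is any function of $z_k$ with $\max_k\mathbb E(\|x_k\|^2-2\kappa N\rho)^+=o(N)$. Let $p$ be the density of $W_k$ and $q$ that of $\mathcal{CN}(0,(1+\rho)I)$. Then
$$\imath_k=2\kappa N\ln(1+\rho)+\frac{\|W_k\|^2}{1+\rho}-\|n_k\|^2+\ln\frac{q(W_k)}{p(W_k)},$$
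so (2) holds with $b=2\kappa\ln(1+\rho)$. Conversely, this uplink carries digital feedback of any smaller rate with exponentially small error probability.

Feedback is *per link* if $W_k=(W_{k1},\dots,W_{kL})$ and the pairs $(z_{ki},W_{ki})$ are independent over $i$. Here $z_{ki}$ is the block of $z_k$ belonging to BS $i$.

### C. Achievable SINR

A vector $\boldsymbol\gamma=(\gamma_1,\dots,\gamma_J)$ of positive targets is *achievable* if some sequence of encoders and precoders satisfies (2) and
$$\frac1N\sum_k\mathbb P(\mathrm{SINR}_k<\gamma_k)\to0.$$

## III. MCP with Arbitrary Feedback

For an integer $m\ge1$, form the $R_j$ with $I_m$ in place of $I_N$. Given numbers $\Lambda_j\ge0$ and Hermitian $Lm\times Lm$ matrices $0\prec D_j\preceq I$, set
$$C_j=R_j^{1/2}D_jR_j^{1/2},\quad \hat R_j=R_j-C_j,\quad T=\Big(I+\sum_j\Lambda_j\Big[C_j+\frac{\hat R_j}{1+\gamma_j}\Big]\Big)^{-1}.\tag{3}$$
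Call $\boldsymbol\gamma$ *feasible* if, for some $m$, $(\Lambda_j)$ and $(D_j)$,
$$\sum_j\Lambda_j\le P_t,\qquad-\frac1m\ln\det D_j\le b_j,\qquad\frac{\Lambda_j}{m}\operatorname{Tr}(\hat R_jT)\ge\beta_j\gamma_j\quad\text{for all }j.\tag{4}$$

**Theorem 1.** *Let $0<\omega<1$.*

*(a) If $\boldsymbol\gamma$ is feasible, then $\omega\boldsymbol\gamma$ is achievable with digital feedback.*

*(b) If $\boldsymbol\gamma$ is achievable, then $\omega\boldsymbol\gamma$ is feasible.*

*(c) Both statements remain true when the feedback is required to be per link and the $D_j$ are required to be diagonal.*

*Proof.* See Appendices B and C. ∎

The achievable and feasible regions therefore have the same closure. In the optimal scheme, user $k$ conveys a Gaussian estimate $\hat h_k$ whose error covariance is $C_k$, repeated across the array. The beam directions are
$$\Big(I+\sum_i\frac{\Lambda_i}{K_i}\big(\hat h_i\hat h_i^H+C_i\big)\Big)^{-1}\hat h_k .$$

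In case (c), every antenna contributes a vector of $J$ rates and $J$ gains to (4). By Carathéodory's theorem, $2J+1$ groups of identical antennas per BS suffice, so the program is finite-dimensional.

The following lemma absorbs small errors in (4).

**Lemma 1.** *Given $\boldsymbol\gamma$ and $0<\omega<1$, there is an $\eta>0$, independent of $m$, with the following property. If every inequality in (4) holds up to an additive error $\eta$, then $\omega\boldsymbol\gamma$ is feasible with strict inequalities. Diagonality of the $D_j$ and equalities among the $\Lambda_j$ are preserved.*

*Proof.* Let $q=\max_j(1+\gamma_j)/(1+\omega\gamma_j)$, so that $q<1/\omega$. Passing to $\omega\boldsymbol\gamma$ replaces $T$ by a matrix $\succeq T/q$. The last inequality in (4) then holds with a fixed margin if $\eta$ is small.

Next replace $\Lambda_j$ by $(1-\zeta)\Lambda_j$ and $D_j$ by $(1-\zeta)D_j+\zeta I$. The power is multiplied by $1-\zeta$, and by concavity each rate is multiplied by at most $1-\zeta$. The traces in (4), divided by $m$, change by $O(\zeta)$ uniformly in $m$. Choose $\zeta$ small and then $\eta$ smaller. ∎

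## IV. The Symmetric Two-Cell Network

The network of [1] has $L=J=2$, direct gains $1$, cross gains $\epsilon$, loads $\beta$, rates $b$ and power $P_t=2\gamma_d$. We take $0<\epsilon\le1$. Larger $\epsilon$ reduces to this case on replacing $(\epsilon,\gamma_d)$ by $(1/\epsilon,\epsilon\gamma_d)$. Let $\gamma^*$ be the supremum of the achievable common targets.

Reverse water-filling gives the least total error variance at rate $b$:
$$\delta(b)=\min_{\substack{b_d+b_c=b\\ b_d,b_c\ge0}}\big(e^{-b_d}+\epsilon e^{-b_c}\big)=\begin{cases}e^{-b}+\epsilon,&\epsilon\le e^{-b},\\ 2\sqrt{\epsilon e^{-b}},&\epsilon\ge e^{-b}.\end{cases}\tag{5}$$
The corresponding effective SNR is
$$\gamma_e(b)=\frac{1+\epsilon-\delta(b)}{\delta(b)+1/\gamma_d}.\tag{6}$$
Let $\Gamma(\beta,x)$ be the positive solution $\gamma$ of
$$\frac\gamma x+\frac{\gamma}{1+\gamma}=\frac1\beta.\tag{7}$$
This is $g(\beta,\beta/x)$ in the notation of [1], and it increases with $x$.

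### A. Arbitrary Encoders

**Theorem 2.** *Write $\gamma_e=\gamma_e(b)$ and $\gamma_0=\Gamma(\beta,\gamma_e)$.*

*(a) For all parameters,*
$$\sup_{0<\theta\le1}\Gamma\Big(\frac\beta\theta,\gamma_e\Big(\frac b\theta\Big)\Big)\le\gamma^*\le\sup_{0<\theta\le1}\Gamma\Big(\frac\beta\theta,(1+\gamma_e)^{1/\theta}-1\Big).\tag{8}$$
*For $\epsilon=1$, the lower bound is an equality.*

*(b) Let $y=\gamma_e$ if $\epsilon<e^{-b}$, and $y=(1+\epsilon-\delta(b))/\delta(b)$ otherwise. Then $\gamma^*=\gamma_0$ whenever*
$$1+\frac{y}{1+\gamma_0}\ge\Big(1+\frac1{\gamma_e}\Big)\ln(1+\gamma_e).\tag{9}$$

*(c) Condition (9) holds if $\beta\ge1$ or if $\gamma_0\le1$. For fixed $\beta,\epsilon,\gamma_d$, it also holds for all large $b$.*

*Proof.* Put $s=\gamma/(1+\gamma)$ and
$$\phi_\gamma(t)=\frac{e^t-1}{s+(1-s)e^t},\qquad\Phi_\gamma(b)=\phi_\gamma\big(\ln(1+\gamma_e(b))\big).$$
By (7), $\gamma\le\Gamma(\beta,x)$ if and only if $\beta\gamma\le\phi_\gamma(\ln(1+x))$.

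*Lower bound.* Take $\Lambda_1=\Lambda_2=\gamma_d$ and diagonal $D_j$. On a rational fraction $\theta$ of each BS's antennas, use the split (5) at rate $b/\theta$. On the remaining antennas take $D_j=I$, so that they are neither reported nor used. The last condition in (4) becomes $\theta\Phi_\gamma(b/\theta)\ge\beta\gamma$. Theorem 1(a) gives the lower bound.

*Upper bound.* Let $\gamma$ be feasible. Scaling both $\Lambda_j$ up increases each $\Lambda_jT$, so we may assume $\Lambda_1+\Lambda_2=2\gamma_d$. Set
$$\alpha=\frac1{2\gamma_d},\quad w_j=\alpha\Lambda_j,\quad\bar R=w_1R_1+w_2R_2,\quad\bar C=w_1C_1+w_2C_2.$$
Adding the two SINR conditions in (4) gives
$$2m\beta\gamma\le\operatorname{Tr}\Big[(\bar R-\bar C)\big(\alpha I+(1-s)\bar R+s\bar C\big)^{-1}\Big]=\sum_{i=1}^{2m}\phi_\gamma(t_i),\tag{10}$$
where $e^{t_i}\ge1$ are the eigenvalues of $(\alpha I+\bar C)^{-1}(\alpha I+\bar R)$. Lemma 4 in Appendix D shows that $\sum_it_i\le2mt$, where $t=\ln(1+\gamma_e)$.

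The function $\phi_\gamma$ is an increasing affine image of a shifted logistic function, and it vanishes at $0$. Its least concave majorant on $[0,\infty)$ is therefore $\max_{0<\theta\le1}\theta\phi_\gamma(t/\theta)$. Jensen's inequality and Theorem 1(b) give the upper bound.

*The case $\epsilon=1$.* Here $\bar R=I$. Write the eigenvalues of $\bar C$ as $e^{-b_i/2}$. Concavity of $\ln\det$ gives $\sum_ib_i\le2mb$, and the trace in (10) equals $\sum_i\Phi_\gamma(b_i)$. In this case $\Phi_\gamma$ is also of logistic form, so $\beta\gamma\le\max_\theta\theta\Phi_\gamma(b/\theta)$. This matches the lower bound.

*Proof of (b).* Suppose $\gamma^*>\gamma_0$. By Theorem 1 and Lemma 1, (10) holds strictly at $\gamma=\gamma_0$. Note that $\beta\gamma_0=\phi_{\gamma_0}(t)$.

If $\epsilon<e^{-b}$, then (9) states that $\phi_{\gamma_0}(t)\ge t\phi_{\gamma_0}'(t)$. Thus $\phi_{\gamma_0}$ equals its concave majorant at $t$. The right side of (10) is then at most $2m\beta\gamma_0$, a contradiction.

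If $\epsilon\ge e^{-b}$, work in an eigenbasis of $(1-s)\bar R+s\bar C$. Let $r_i\ge c_i$ be the diagonal entries of $\bar R$ and $\bar C$ in that basis. The trace in (10) is $\sum_iF(r_i,c_i)$, where
$$F(r,c)=\frac{r-c}{\alpha+(1-s)r+sc}.$$
Put $r_0=(1+\epsilon)/2$ and $c_0=\delta(b)/2$. Then $\sum_ir_i=2mr_0$. Hadamard's inequality and concavity give $\sum_i\ln c_i\ge\ln\det\bar C\ge2m\ln c_0$. Under (9), Lemma 5 bounds the trace by $2mF(r_0,c_0)=2m\beta\gamma_0$, again a contradiction.

*Proof of (c).* Let $u=\gamma_e/(1+\gamma_0)$. If $\beta\ge1$, then (7) gives $u\ge\gamma_0$. So in either of the first two cases $u\ge\gamma_0-1$, which is equivalent to $(1+u)^2\ge1+\gamma_e$. Since $y\ge\gamma_e$ and $(1+1/x)\ln(1+x)\le\sqrt{1+x}$, condition (9) follows. Finally, as $b\to\infty$, $y\to\infty$ while $\gamma_e$ and $\gamma_0$ stay bounded. ∎

### B. Per-Link Encoders

Call feedback *symmetric* if the $k$th users of the two cells apply the same rules to their direct and cross channels. Let $\gamma^{\rm pl}$ be the supremum of the common targets achievable with symmetric per-link feedback. This class contains the RVQ schemes of [1].

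**Theorem 3.** *For all parameters, $\gamma^{\rm pl}$ is the unique positive solution $\gamma$ of*
$$\beta\gamma=\sup\big\{\theta\Phi_\gamma(b')+(1-\theta)\Phi_\gamma(b''):\ \theta b'+(1-\theta)b''=b,\ \ \theta\in[0,1],\ b',b''\ge0\big\}.\tag{11}$$

*Proof.* The right side is the least concave majorant of $\Phi_\gamma$ at $b$. After division by $\gamma$, it is continuous and strictly decreasing from $\infty$ to $0$, which gives uniqueness. For achievability, divide each array into two groups and apply (5) to them at rates $b'$ and $b''$.

For the converse, Appendix B, Step 5, lets us take diagonal $D_j$ and $\Lambda_1=\Lambda_2$. We may scale the common value up to $\gamma_d$. Let $b_i=-\ln[(D_1)_{ii}(D_2)_{ii}]$, so that $\sum_ib_i\le2mb$. By (5), $(C_1+C_2)_{ii}\ge\delta(b_i)$. The trace in (10) is therefore at most $\sum_i\Phi_\gamma(b_i)$, and Jensen's inequality finishes the proof. ∎

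**Proposition 1.** *For $\epsilon=1/4$, $\gamma_d=48/5$, $b=\ln(32/7)$ and $\beta=0.2235$, we have $\gamma^{\rm pl}<5\le\gamma^*$.*

*Proof.* Take $\gamma=5$, so that $\beta\gamma=1.1175$, and take $\Lambda_1=\Lambda_2=\gamma_d$. An eigenvalue $u/4$ of $C_1+C_2$ contributes
$$f(u)=\frac{39/5}{3/2+u}-\frac65$$
to the trace in (10).

By (5), a per-link encoder reaches $u$ at rate $B(u)=\ln(16/u^2)$ for $0<u\le2$, and at rate $B(u)=\ln(4/(u-1))$ for $2\le u\le5$. Differentiation shows that $(3/2+u)^{-1}-B(u)/12$ increases up to $u=9/2-\sqrt6$ and then decreases on the rest of $(0,5]$. Its maximum is below $0.1703$. The right side of (11) is thus at most
$$\tfrac{39}5\,(0.1703+b/12)-\tfrac65<1.1163,$$
so $\gamma^{\rm pl}<5$.

Now take $m=1$ and
$$C_1=C_2=\frac1{160}\begin{pmatrix}39&11\\11&39\end{pmatrix}.$$
Then $C_j\preceq R_j$ and $\ln(\det R_j/\det C_j)=b$. The two values of $u$ are $7/5$ and $5/2$. By symmetry, each $\Lambda_j\operatorname{Tr}(\hat R_jT)$ equals $\tfrac12[f(7/5)+f(5/2)]>1.1198$. Hence $5$ is feasible. ∎

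### C. Numerical Results

The table evaluates the formulas at the parameters used in [1]: $\beta=0.6$, $\gamma_d=10$ dB and $b=4\ln2$. Condition (9) holds in each column.

| $\epsilon$ | $1/16$ | $1/4$ | $1/2$ | $1$ |
|---|---|---|---|---|
| Optimized RVQ with MCP in [1] | 3.39 | 2.61 | 2.40 | 2.40 |
| Optimum $\gamma^*$ | 3.67 | 2.68 | 2.42 | 2.40 |

The gain is larger at light load. For $\beta=1/4$, $\epsilon=1/2$, $\gamma_d=30$ dB and the same $b$, the optimized MCP scheme of [1] gives an SINR of at most about $10$. Using a third of the antennas gives $23.9$.

## V. Comparison with Analog and RVQ Feedback

**Corollary 1.** *For $0<\epsilon<1$, $\gamma^*$ strictly exceeds the optimized MCP SINRs of [1, Corollary 1 and Theorem 5], for the same feedback resources.*

*Proof.* Both SINRs equal $\Gamma(\beta,x)$, where $x$ is given by (6) with some $\delta'$ in place of $\delta(b)$. Since $\gamma^*\ge\gamma_0$, it suffices to show that $\delta'>\delta(b)$. The minimizer in (5) is unique and has $b_d>b_c$.

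For RVQ with split $(b_d,b_c)$, the Cauchy–Schwarz inequality gives
$$\delta'=1+\epsilon-\frac{\big(\sqrt{1-e^{-b_d}}+\epsilon\sqrt{1-e^{-b_c}}\big)^2}{1+\epsilon}\ge e^{-b_d}+\epsilon e^{-b_c},$$
with equality only if $b_d=b_c$.

For analog feedback with power split $\nu$ and $\kappa\ge1$, we have $\delta'=e^{-b_d}+\epsilon e^{-b_c}$, where $e^{b_d}=1+2\nu\kappa\rho$ and $e^{b_c}=1+2(1-\nu)\kappa\rho$. Here $b_d+b_c\le2\ln(1+\kappa\rho)\le b$, again with equality only if $b_d=b_c$. In both cases $\delta'>\delta(b)$. ∎

**Corollary 2.** *For $\beta\ge1$, the single-cell scheme of [1, Section IV-C] is optimal among all encoders and linear precoders if and only if $\epsilon\le e^{-b}$.*

*Proof.* That scheme has $\delta'=e^{-b}+\epsilon$. Apply (5) and Theorem 2. ∎

**Corollary 3.** *For $\beta<1$,*
$$\lim_{b\to\infty}\ \lim_{\gamma_d\to\infty}\frac{\ln\gamma^*}{b}=\frac1{2\beta}.$$
*The corresponding exponent of the MCP schemes in [1] is at most $1/2$.*

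*Proof.* At $\gamma_d=\infty$, $\gamma_e(b)$ is of order $e^{b/2}$. By (7),
$$(\theta/\beta-1)x\le\Gamma(\beta/\theta,x)\le x/\beta .$$
The lower bound in (8) thus has exponent at least $1/(2\theta)$ for every $\theta\in(\beta,1]$.

For the upper bound, fix $\theta_0<\beta$. By (7), the terms with $\theta\le\theta_0$ are at most $\theta_0/(\beta-\theta_0)$. The other terms have exponent at most $1/(2\theta_0)$. Let $\theta\downarrow\beta$ and $\theta_0\uparrow\beta$. The last claim follows from $\gamma_0\le\gamma_e/\beta$. ∎

## VI. Conclusion

In the large system limit, no feedback encoder improves on a Gaussian test channel of the same rate, and no linear precoder improves on RCI that accounts for the error covariance.

Some questions remain. For unrestricted encoders, the program (4) involves a supremum over $m$. In the two-cell network we have no closed form for it when $\epsilon<1$ and (9) fails, although (8) still applies. Our converse also bounds coordinated beamforming, but does not in general determine its optimum. Nonlinear precoding, rate splitting and sum-rate scheduling are outside the model.

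## Appendix A: Some Results in Random Matrix Theory

The first lemma is used only for achievability.

**Lemma 2** ([2, Theorem 1], specialized and rescaled). *Let $x_1,\dots,x_n\in\mathbb C^M$ be independent, with $x_k\sim\mathcal{CN}(0,\Sigma_k)$, $n\asymp M$ and $\max_k\|\Sigma_k\|=O(1/M)$. Let $S\succeq0$ be deterministic and bounded. The equations*
$$e_k=\operatorname{Tr}\Sigma_kT_e,\qquad T_e=\Big(I+S+\sum_i\frac{\Sigma_i}{1+e_i}\Big)^{-1}$$
*have a unique nonnegative solution. For deterministic $\Sigma$ with $\|\Sigma\|=O(1/M)$, almost surely*
$$\operatorname{Tr}\Sigma\Big(I+S+\sum_ix_ix_i^H\Big)^{-1}-\operatorname{Tr}\Sigma T_e\to0.$$

The next lemma holds for arbitrary encoders. Define
$$Z_k=\mathbb E[z_kz_k^H\mid W_k],\qquad X_k=R_k^{1/2}Z_k^{1/2},\qquad S_k=X_kX_k^H.$$
Then $\mathbb ES_k=R_k$. For deterministic $x$ and fixed $p\ge1$, Jensen's inequality gives
$$\mathbb E(x^HS_kx)^2\le\mathbb E|h_k^Hx|^4=O(\|x\|^4),\qquad\mathbb E(\operatorname{Tr}Z_k)^p=O(N^p).\tag{12}$$

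Let $\lambda_k\in[0,\ell/N]$ be a function of $W_k$, where $\ell$ is a constant. Put $G=(I+\sum_k\lambda_kS_k)^{-1}$ and $\bar G=\mathbb EG$. Subscripts on $G$ indicate omitted terms. Finally, set
$$A_k=\lambda_kX_k^HG_kX_k,\qquad\bar A_k=\lambda_kX_k^H\bar GX_k,\qquad Y_k=\lambda_kX_k(I+\bar A_k)^{-1}X_k^H.$$

**Lemma 3.** *Uniformly in $k$, $\mathbb E\|A_k-\bar A_k\|_F^2=O(1/N)$. Moreover,*
$$\Big\|\bar G-\Big(I+\sum_k\mathbb EY_k\Big)^{-1}\Big\|_1=O(\sqrt N).$$

*Proof.* The matrix inversion lemma gives $0\preceq G_k-G\preceq(\ell/N)G_kS_kG_k$. Since $G_k\preceq I$ is independent of $W_k$, it follows that $\|\mathbb EG_k-\bar G\|=O(1/N)$.

For a unit vector $x$, the Efron–Stein inequality and (12) give
$$\operatorname{Var}(x^HG_kx)\le\frac{\ell^2}{N^2}\sum_{i\ne k}\mathbb E(x^HG_{ki}S_iG_{ki}x)^2=O(1/N).$$
By polarization, $\mathbb E|x^H(G_k-\bar G)x'|^2=O(1/N)$ uniformly over unit vectors $x,x'$. Condition on $W_k$ and expand in an eigenbasis of $S_k$ to obtain
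$$\mathbb E\big[\|A_k-\bar A_k\|_F^2\mid W_k\big]\le(\lambda_k\operatorname{Tr}S_k)^2\,O(1/N).$$
With (12), this proves the first claim.

Next, $I=G+\sum_k\lambda_kGS_k$ and $GX_k=G_kX_k(I+A_k)^{-1}$. Hence
$$\mathbb E\|\lambda_kGS_k-G_kY_k\|_1\le\mathbb E\big[\lambda_k\operatorname{Tr}S_k\,\|A_k-\bar A_k\|\big]=O(N^{-1/2}).$$
Also $\mathbb E[G_kY_k]=\mathbb EG_k\,\mathbb EY_k$ and $\|\mathbb EY_k\|_1=O(1)$. Summing over $k$ gives
$$\Big\|I-\bar G\Big(I+\sum_k\mathbb EY_k\Big)\Big\|_1=O(\sqrt N).$$
Multiplication by $(I+\sum_k\mathbb EY_k)^{-1}$, which has norm at most $1$, gives the second claim. ∎

## Appendix B: Proof of the Converse

Let $\boldsymbol\gamma^0$ be achievable, and put $\boldsymbol\gamma=\sqrt\omega\,\boldsymbol\gamma^0$. Fix $\gamma_j<\gamma_j'<\gamma_j^0$, and let $s_j<s_j'<s_j^0$ be their images under $x\mapsto x/(1+x)$. Fix a large $\ell$. Implied constants may depend on $\ell$.

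We show that (4) holds at $\boldsymbol\gamma$ with $m=N$, up to an error $o(1)+P_t\max_j\gamma_j/\ell$. Lemma 1 then proves Theorem 1(b).

### 1) Choice of dual weights

For a deterministic matrix $0\preceq Q\preceq I$, define
$$\lambda_k=\min\big\{\ell/N,\ \gamma_k/\|X_k^HQX_k\|\big\},$$
with $\gamma_k/0=\infty$. By dominated convergence, $Q\mapsto\mathbb EG$ is a continuous self-map of this compact convex set. Brouwer's theorem gives a fixed point $Q=\bar G$, whose weights we use from now on. Thus
$$\|\bar A_k\|\le\gamma_k,\quad\text{with equality unless }\lambda_k=\ell/N.\tag{13}$$
Put $\Lambda_j=\sum_{k\in j}\mathbb E\lambda_k$. Since $\lambda_k\ge\min\{\ell/N,\gamma_k/\operatorname{Tr}S_k\}$, Markov's inequality bounds each $\Lambda_j$ away from zero.

### 2) The power constraint

We first remove the large singular values of $V$, so that the few users in outage cannot absorb much interference.

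Let $\eta_N=N^{-1}\sum_k\mathbb P(\mathrm{SINR}_k<\gamma_k^0)$. Choose $t_N\to\infty$ with $t_N\le N^{1/4}$ and $t_N\eta_N\to0$. Let $r(t)$ count the eigenvalues of $V^HV$ above $t/N$. Since $\int_0^\infty r(t)\,dt\le NP_t$, some deterministic $t\in[1,t_N]$ satisfies
$$t\,\mathbb Er(t)\le NP_t/\ln t_N.$$
Let $\Pi$ project onto the corresponding eigenvectors of $V^HV$, and put $U=V(I-\Pi)=[u_1,\dots,u_n]$. Then $\|U\|^2\le t/N$ and $\|U\|_F^2\le P_t$.

Call user $k$ *bad* if $\mathrm{SINR}_k<\gamma_k^0$ or $\sqrt{\Pi_{kk}}>\sqrt{s_k^0}-\sqrt{s_k'}$. Since $\operatorname{Tr}\Pi=r(t)$, the expected number of bad users is $o(N/t)$.

For any other user, (1) gives $|h_k^Hv_k|^2\ge s_k^0(1+\|h_k^HV\|^2)$. Moreover,
$$|h_k^Hu_k|\ge|h_k^Hv_k|-\|h_k^HV\|\sqrt{\Pi_{kk}},\qquad\|h_k^HU\|\le\|h_k^HV\|.$$
It follows that
$$|h_k^Hu_k|^2\ge s_k'\big(1+\|h_k^HU\|^2\big).\tag{14}$$

For every user, $\lambda_k(1+\|h_k^HU\|^2)\le(\ell/N)(1+t\|h_k\|^2/N)$. Also $\|h_k\|^2=O(N)$ apart from an exponentially small tail. The expected sum of these terms over the bad users is therefore $o(1)$.

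Multiply (14) by $\lambda_k/s_k'$, sum over $k$, and take expectations by first conditioning on all the reports. This gives
$$\mathbb E\sum_k\frac{\lambda_k}{s_k'}u_k^HS_ku_k\ge\mathbb E\sum_ku_k^H(G^{-1}-I)u_k+\sum_j\Lambda_j-o(1).\tag{15}$$

If $\|A_k\|\le\gamma_k'$, then $\lambda_kS_k\preceq\gamma_k'G_k^{-1}$, or equivalently $\lambda_kS_k\preceq s_k'G^{-1}$. By (13) and Lemma 3, this fails with probability $O(1/N)$. By Cauchy–Schwarz and (12), the failures contribute $O(tN^{-1/2})=o(1)$ in total to the left side of (15). Hence
$$\sum_j\Lambda_j\le\mathbb E\|U\|_F^2+o(1)\le P_t+o(1).\tag{16}$$

### 3) The error covariances and the rate constraint

Define
$$\Theta_k=s_k^{-1}\bar A_k(I+\bar A_k)^{-1},\qquad\hat Z_k=Z_k^{1/2}\Theta_kZ_k^{1/2}.$$
By (13), $0\preceq\Theta_k\preceq I$. Also $\operatorname{Tr}\Theta_k=O(N^{-1}\operatorname{Tr}Z_k)$. The matrix $\hat Z_k$ plays the role of the outer product of a channel estimate.

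For quantities $\Xi_k$ indexed by users, write $\langle\Xi\rangle_j=\Lambda_j^{-1}\sum_{k\in j}\mathbb E[\lambda_k\Xi_k]$. The entries of $z_kz_k^H-I$ are orthonormal in $L^2$. Bessel's inequality therefore gives $\|\mathbb E\lambda_k(Z_k-I)\|_F\le\ell/N$, and so
$$\|\langle Z\rangle_j-I\|_1=O(\sqrt N).\tag{17}$$

The conditional expectation $\mathbb E[\imath_k\mid W_k]$ is the divergence of the posterior of $z_k$ from $\mathcal{CN}(0,I)$. The Gaussian maximum entropy bound gives
$$\mathbb E[\imath_k\mid W_k]\ge\operatorname{Tr}Z_k-M-\ln\det Z_k.$$
In particular, $Z_k\succ0$ almost surely. With (2) and (17), we obtain $-\langle\ln\det Z\rangle_j\le b_jN+o(N)$.

Subtracting $\hat Z_k$ costs little. With $\zeta=1/(N\|Z_k\|)$,
$$Z_k-\hat Z_k+I/N\succeq Z_k^{1/2}\big((1+\zeta)I-\Theta_k\big)Z_k^{1/2}.$$
By concavity, $\ln(1+\zeta-x)\ge x\ln\zeta$ for $x\in[0,1]$. Hence
$$\ln\det(Z_k-\hat Z_k+I/N)\ge\ln\det Z_k-\operatorname{Tr}\Theta_k\,\ln(N\|Z_k\|).$$
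The positive part of the subtracted term has expectation $O(\ln N)$. Concavity of $\ln\det$ now shows that $E_j=\langle Z-\hat Z\rangle_j+I/N$ satisfies $-\ln\det E_j\le b_jN+o(N)$.

Obtain $D_j$ from $E_j$ by lowering every eigenvalue above $1$ to $1$. Since $E_j\preceq\langle Z\rangle_j+I/N$, (17) gives $\operatorname{Tr}(E_j-I)^+=O(\sqrt N)$. Consequently $0\prec D_j\preceq I$ and
$$-\ln\det D_j\le b_jN+o(N),\qquad\|I-D_j-\langle\hat Z\rangle_j\|_1=O(\sqrt N).\tag{18}$$

### 4) The SINR constraint

By the definition of $\Theta_k$,
$$Y_k=\lambda_kR_k^{1/2}(Z_k-s_k\hat Z_k)R_k^{1/2}.$$
By (17) and (18), $\sum_k\mathbb EY_k$ differs from $\sum_j\Lambda_j(R_j-s_j\hat R_j)$ by $O(\sqrt N)$ in trace norm. The latter is the sum appearing in (3). Lemma 3 thus gives $\|\bar G-T\|_1=O(\sqrt N)$, and
$$\Lambda_j\operatorname{Tr}(\hat R_jT)=\sum_{k\in j}\mathbb E\operatorname{Tr}(\bar A_k\Theta_k)+O(\sqrt N).$$

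If $\lambda_k<\ell/N$, then $\bar A_k$ has the eigenvalue $\gamma_k$ by (13), so $\operatorname{Tr}(\bar A_k\Theta_k)\ge\gamma_k$. By (16), the expected number of users with $\lambda_k=\ell/N$ is at most $N(P_t+o(1))/\ell$. Therefore
$$\frac{\Lambda_j}{N}\operatorname{Tr}(\hat R_jT)\ge\gamma_j(\beta_j-P_t/\ell)-o(1).$$
Together with (16) and (18), this is the required approximate form of (4).

### 5) Per-link and symmetric feedback

Suppose the feedback is per link. Let $\Xi$ be deterministic, with $\|\Xi\|\le1$, and supported on one off-diagonal block $(i,i')$. Then
$$|\operatorname{Tr}\Xi\hat Z_k|^2\le\|\Theta_k\|_F^2\,\operatorname{Tr}(Z_k\Xi Z_k\Xi^H).$$
The last trace involves only the $i$th and $i'$th diagonal blocks of $Z_k$. These are independent with mean $I$, so the trace has expectation $\|\Xi\|_F^2\le N$. Since $\mathbb E\|\Theta_k\|_F^2=O(1)$, we get $\mathbb E|\operatorname{Tr}\Xi\hat Z_k|=O(\sqrt N)$.

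By trace-norm duality and (18), the off-diagonal blocks of $D_j$ have trace norm $O(\sqrt N)$. Deleting them changes the SINR conditions by $o(1)$. By Fischer's inequality, it does not increase the rates.

Now $T$ is block diagonal. Diagonalize it by a block diagonal unitary matrix, which commutes with every $R_j$, and replace each $D_j$ by its diagonal in that basis. This preserves $T$ and $\operatorname{Tr}(\hat R_jT)$. By Hadamard's inequality, it does not increase the rates. This proves the converse in Theorem 1(c).

For symmetric feedback in the two-cell network, the map in Step 1 preserves the matrices that commute with the exchange of the two BSs. A fixed point among those matrices gives $\Lambda_1=\Lambda_2$. ∎

## Appendix C: Proof of Achievability

By Lemma 1, we may assume that (4) is strict at $\boldsymbol\gamma$. It suffices to construct a scheme with $\mathrm{SINR}_k\to\gamma_k$ in probability, uniformly in $k$. Leave fewer than $m$ antennas per BS unused, so that $m$ divides $N$. Repeat each matrix $N/m$ times across the array, keeping the same notation.

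### 1) Encoding

Consider the test channel $z=\hat z+\tilde z$, where $\hat z\sim\mathcal{CN}(0,I-D_j)$ and $\tilde z\sim\mathcal{CN}(0,D_j)$ are independent. Its information density is
$$\imath=-\ln\det D_j+\|z\|^2-\tilde z^HD_j^{-1}\tilde z.$$
By chi-square concentration and strictness in (4), there is a $b'<b_j$ for which $\mathbb P(\imath>b'N)$ is exponentially small.

Give each user $\lfloor e^{b_jN}\rfloor$ independent codewords distributed as $\hat z$. The user scans them, accepts each with probability $e^{\imath-b'N}\mathbf 1\{\imath\le b'N\}$, and reports the first accepted index. If none is accepted, it reports the first index.

Given $z$, a codeword is accepted with probability $e^{-b'N}\mathbb P(\imath\le b'N\mid z)$. An accepted word has the law of $\hat z$ given $z$, conditioned on $\imath\le b'N$. The pair consisting of $z$ and the reported word is therefore exponentially close in total variation to the test channel. If $D_j$ is diagonal, this construction can be applied to each link separately.

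We may thus assume, for all users at once, that $h_k=\hat h_k+\tilde h_k$ with independent Gaussian parts of covariances $\hat R_k$ and $C_k$. The BSs know the $\hat h_k$.

### 2) Precoding

Set $\lambda_k=\Lambda_k/K_k$ and
$$G=\Big(I+\sum_i\lambda_i(\hat h_i\hat h_i^H+C_i)\Big)^{-1},\qquad u_k=\frac{G\hat h_k}{\|G\hat h_k\|}.$$
In this appendix, $G_k$ omits only the term $\lambda_k\hat h_k\hat h_k^H$.

Apply Lemma 2 with $\Sigma_k=\lambda_k\hat R_k$ and $S=\sum_j\Lambda_jC_j$. Its fixed-point map is bounded and increasing. For large $N$, strictness in (4) shows that the map exceeds its argument at $(\gamma_k)$ by a fixed margin. Iterating from that point gives $e_k\ge\gamma_k+c$ for some $c>0$.

We have $|\operatorname{Tr}\Sigma_k(G-G_k)|\le\|\Sigma_k\|$, and Gaussian quadratic forms concentrate exponentially. Hence, with probability tending to one,
$$\lambda_k\hat h_k^HG_k\hat h_k\ge\gamma_k\quad\text{for all }k.\tag{19}$$
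Set $V=0$ if (19) fails. Otherwise define
$$\Delta=\operatorname{diag}\big(|\hat h_k^Hu_k|^2/\gamma_k\big),\qquad\Omega_{ki}=\mathbf 1\{k\ne i\}|\hat h_k^Hu_i|^2+u_i^HC_ku_i.$$

Since $u_k$ is parallel to $G_k\hat h_k$, (19) says that $(\Delta-\Omega)^T\lambda\ge\mathbf 1$ entrywise. So $\Delta^{-1}\Omega^T$ has spectral radius below one, and $p=(\Delta-\Omega)^{-1}\mathbf 1$ is nonnegative. Furthermore,
$$\mathbf 1^Tp\le\lambda^T(\Delta-\Omega)p=\lambda^T\mathbf 1\le P_t.$$
The precoder $v_k=\sqrt{p_k}\,u_k$ meets the power constraint and satisfies
$$|\hat h_k^Hv_k|^2=\gamma_k\Big(1+\sum_{i\ne k}|\hat h_k^Hv_i|^2+\operatorname{Tr}V^HC_kV\Big).\tag{20}$$

### 3) The actual SINR

With probability tending to one, $\|[\hat h_1,\dots,\hat h_n]\|=O(\sqrt N)$, and so $\|G^{-1}\|=O(1)$. By (19), $|\hat h_k^Hu_k|^2\ge\gamma_k/\lambda_k$, which is of order $N$. Thus $\|G\hat h_k\|$ is at least of order $\sqrt N$, and $\|[u_1,\dots,u_n]\|=O(1)$.

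For $i\ne k$, we have $|\hat h_k^HG\hat h_i|\le|\hat h_k^HG_k\hat h_i|$, and $G_k\hat h_i$ is independent of $\hat h_k$. A Gaussian tail bound and a union bound give $\max_{i\ne k}|\hat h_k^Hu_i|^2=O(\ln N)$ with probability tending to one. The right side of (20) is then $O(\ln N)$. Therefore $\max_kp_k$ and $\|V\|^2$ are $O(\ln N/N)$.

Given the estimates, $V^H\tilde h_k$ is Gaussian. Its covariance $V^HC_kV$ has bounded trace and norm $O(\ln N/N)$. It follows that $\tilde h_k^Hv_k\to0$ in probability, and that
$$\sum_{i\ne k}|h_k^Hv_i|^2-\sum_{i\ne k}|\hat h_k^Hv_i|^2-\operatorname{Tr}V^HC_kV$$
has conditional mean $o(1)$ and variance $O(\ln^2N/N)$. By (20), $\mathrm{SINR}_k\to\gamma_k$ in probability, uniformly in $k$. ∎

## Appendix D: Two Inequalities for the Two-Cell Network

We use the notation of the proof of Theorem 2. In particular, $r_0=(1+\epsilon)/2$, $c_0=\delta(b)/2$ and $1+\gamma_e=(\alpha+r_0)/(\alpha+c_0)$.

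**Lemma 4.** *If $0\prec C_j\preceq R_j$ and $\det C_j\ge(\epsilon e^{-b})^m$ for $j=1,2$, then*
$$\det(\alpha I+\bar R)\le(1+\gamma_e)^{2m}\det(\alpha I+\bar C).$$

*Proof.* Put $v=w_1-w_2$ and $c=e^{-b}$. Then
$$\det{}^{1/m}(\alpha I+\bar R)=(\alpha+r_0)^2-v^2(1-\epsilon)^2/4.$$
If $c\le\epsilon$, Minkowski's determinant inequality gives $\det^{1/(2m)}(\alpha I+\bar C)\ge\alpha+\sqrt{\epsilon c}=\alpha+c_0$, which suffices.

Suppose $c>\epsilon$. Let $c_{j2}^m$ be the determinant of the second diagonal block of $C_j$, and let $c_{j1}^m$ be the determinant of that block's Schur complement. Then $c_{j1}c_{j2}\ge\epsilon c$. Since $C_j\preceq R_j$, we can write $c_{12}=\epsilon/u$ and $c_{21}=\epsilon/u'$ with $u,u'\ge1$.

Superadditivity of Schur complements and Minkowski's inequality give
$$\begin{aligned}\det{}^{1/m}(\alpha I+\bar C)&\ge(\alpha+w_1cu+w_2\epsilon/u')(\alpha+w_1\epsilon/u+w_2cu')\\&=\alpha^2+\alpha w_1\Big(cu+\frac\epsilon u\Big)+\alpha w_2\Big(cu'+\frac\epsilon{u'}\Big)\\&\quad+(w_1^2+w_2^2)c\epsilon+w_1w_2\Big(c^2uu'+\frac{\epsilon^2}{uu'}\Big).\end{aligned}$$
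Since $c>\epsilon$, this is smallest at $u=u'=1$, where it equals $(\alpha+c_0)^2-v^2(c-\epsilon)^2/4$. The lemma now follows from
$$\frac{c-\epsilon}{\alpha+c_0}\le\frac{1-\epsilon}{\alpha+r_0}.\qquad∎$$

**Lemma 5.** *Suppose that*
$$1+(1-s)\frac{r_0-c_0}{c_0}\ge\Big(1+\frac1{\gamma_e}\Big)\ln(1+\gamma_e).$$
*Then there are $a,\mu>0$ such that, for all $0<c\le r$,*
$$F(r,c)\le F(r_0,c_0)+a(r-r_0)-\mu\ln(c/c_0).$$

*Proof.* Write $x=\alpha+(1-s)r+sc$, and let $x_0$ be its value at $(r_0,c_0)$. Then $F_r=(\alpha+c)/x^2$ and $F_c=-(\alpha+r)/x^2$. Take
$$a=\frac{\alpha+c_0}{x_0^2},\qquad\mu=\frac{c_0(\alpha+r_0)}{x_0^2},\qquad\Psi=F-ar+\mu\ln c.$$
The point $(r_0,c_0)$ is stationary for $\Psi$. We must show that it is a global maximum.

On the boundary $r=c$, the maximum of $\Psi$ is $\mu\ln(\mu/a)-\mu$. Direct calculation gives
$$x_0^2\big[\Psi(r_0,c_0)-\mu\ln(\mu/a)+\mu\big]=(r_0-c_0)(x_0-\alpha)-c_0(\alpha+r_0)\ln(1+\gamma_e).$$
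This is nonnegative by hypothesis. So $\Psi\le\Psi(r_0,c_0)$ on that boundary.

Let $\psi(c)=\max_{r\ge c}\Psi(r,c)$ and $c_1=1/a-\alpha$, and note that $c_1>c_0$. Since $F$ is concave in $r$, the maximizer is $r=c$ for $c\ge c_1$. For $c<c_1$, it is determined by $x^2=(\alpha+c)/a$. In the latter range,
$$c\,\psi'(c)=\mu-\chi(c),\qquad\chi(c)=\frac{c}{1-s}\Big(\sqrt{\frac a{\alpha+c}}-as\Big).$$
The function $\chi$ is strictly concave, with $\chi(0)=0$ and $\chi(c_0)=\mu$.

If $\chi'(c_0)\le0$, then $\psi(c_1)>\psi(c_0)$, contradicting the boundary bound. Hence $\chi'(c_0)>0$. So $\psi$ increases up to $c_0$, then decreases, and changes direction at most once more before $c_1$. Its maximum on $(0,c_1]$ is attained at $c_0$ or at $c_1$. The boundary bound covers every $c\ge c_1$, which completes the proof. ∎
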